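\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fr}{\mathrm{Frob}_p}

\begin{document}

\title[Positive bias in families of elliptic curves]{Rank and positive bias in the second moment for families of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bias Conjecture predicts that, in the second moment of the Frobenius traces of a family of elliptic curves, the largest lower order term with non-zero average has negative average. It has been tested on one- and two-parameter families, and for one parameter it is known to follow from the generalized Sato--Tate conjecture. We prove unconditionally that it is false for two parameters. For the families cut out on del Pezzo surfaces of degree two, we show that the bias is governed by the exterior square of the Mordell--Weil group. It is at least $\binom r2-1$ for a family of rank $r$, and so is positive once $r\ge3$. Almost all of the one-parameter families obtained by fixing one parameter show the same bias over long finite ranges of primes, in agreement with the positive biases reported in computations at higher rank. We also construct two-parameter families with arbitrarily large positive bias in every even moment, and a one-parameter family that violates the predicted relation between the rank and the odd moments.
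\end{abstract}

\maketitle

\section{Introduction}

The zeros near the central point in a family of elliptic curve $L$-functions are controlled, through the explicit formula, by the moments of the Frobenius traces. The first moment detects the rank of the family \cite{RS}, and the main term of the second moment is the same for all one-parameter families with non-constant $j$-invariant \cite{Mic}. The lower order terms of the second moment depend on the family. Their sign has been studied in connection with excess rank \cite{Mil,As,MW}.

We fix some notation. An $n$-parameter family $\E$ is an equation $y^2=f(x;T_1,\dots,T_n)$, where $f$ has integer coefficients and is a monic cubic in $x$ with non-zero discriminant. Throughout, $p>3$ is prime and $\chi$ is the Legendre symbol modulo $p$. Set
\begin{equation}
a_t(p)=-\sum_{x\in\F_p}\chi(f(x;t)),\qquad
\A_{k,\E}(p)=\sum_{t\in\F_p^n}a_t(p)^k.
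\end{equation}
For a function $c$ on the primes we write
\[
\langle c\rangle=\lim_{X\to\infty}\frac1{\pi(X)}\sum_{p\le X}c(p)
\]
when the limit exists. We denote the Catalan numbers by $C_k=\frac1{k+1}\binom{2k}k$.

For the family $y^2=x^3+Sx+T$, Birch \cite{Bi} found $\A_{2,\E}(p)=p^3-p^2$. Miller \cite{Mil} observed a similar negative correction in one-parameter families and conjectured that it is always present. Miller and Weng, who study both one- and two-parameter families, state the conjecture without restricting the number of parameters \cite[Conjecture 1.14]{MW}.

\begin{conj}[Bias Conjecture]\label{conj}
In the expansion of $\A_{2,\E}(p)$, the largest lower order term whose coefficient does not average to zero has negative average.
\end{conj}

The conjecture holds for every one- and two-parameter family evaluated in closed form in \cite{MW}; see also \cite{As}, and \cite{KZ} for the higher moments of the Legendre family. Kazalicki and Naskr\k{e}cki \cite{KN} proved it for pencils $y^2=P(x)T+Q(x)$, assuming the Sato--Tate conjecture in genus two. Chen, Im, Miller and Pradhan \cite{CIMP} proved it for all one-parameter families with non-constant $j$-invariant, assuming the generalized Sato--Tate conjecture.

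There is also evidence in the other direction. Positive biases occur when the traces are restricted to an arithmetic progression \cite{KPY}. The correction for $y^2=x^3+x+T^3$ is positive at half of the primes (see \cite{Ch} and \cite[\S3.1]{CIMP}). The numerical data in \cite{As,MW} suggest a negative bias for families of rank $0$ and $1$, but a positive one for rank at least $4$. None of this gives a counterexample.

We disprove Conjecture \ref{conj} for two parameters, and show how the rank produces a positive bias. Let $F\in\Z[X,Y,Z]$ be a quartic form defining a smooth plane curve $C$. Call a point of $\PP^2$ \emph{general} if it lies on no bitangent and no inflectional tangent of $C$. There are finitely many such lines, so after a change of coordinates we may assume, as we always do, that $(1:0:0)$ and $(0:1:0)$ are general. Let $I(S,T)$ and $J(S,T)$ be the invariants of the binary quartic $F(X,SX+TZ,Z)$, defined in \eqref{eq:IJ}, and consider
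\begin{equation}
\E_F:\quad y^2=x^3-27I(S,T)\,x-27J(S,T).
\end{equation}
The surface $D:W^2=F(X,Y,Z)$ is a del Pezzo surface of degree two. Let $V$ be the orthogonal complement of its canonical class in $\Pic(D_{\overline\Q})\otimes\Q$. This is a seven-dimensional representation of $G=\mathrm{Gal}(\overline\Q/\Q)$ with finite image.

\begin{thm}[The bias in terms of the Mordell--Weil group]\label{thm:main}
The family $\E_F$ has non-constant $j$-invariant, and $\E_F(\overline\Q(S,T))\otimes\Q\cong V$ as representations of $G$. For all large $p$,
\begin{equation}\label{eq:main}
\A_{2,\E_F}(p)=p^3+\Big(\tr\big(\Fr\mid{\textstyle\bigwedge^2}V\big)-1\Big)p^2+O_F(p^{3/2}).
\end{equation}
If $r$ is the rank of $\E_F$ over $\Q(S,T)$, the coefficient of $p^2$ has average
\begin{equation}\label{eq:beta}
\beta_F=\dim\big({\textstyle\bigwedge^2}V\big)^G-1\ \ge\ \binom r2-1.
\end{equation}
For each $r\in\{1,\dots,7\}$ there is an $F$ of rank $r$ for which equality holds.
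\end{thm}

There is no term of size $p^{5/2}$ in \eqref{eq:main}, so every $\E_F$ of rank at least $3$ is a counterexample to Conjecture \ref{conj}. In rank $7$ no averaging is needed, since
\[
\A_{2,\E_F}(p)=p^3+20p^2+O(p^{3/2}).
\]

To prove the theorem, we write each trace as a sum of $\chi(F)$ along a line, and sum its square over all lines of the plane. This gives the character of $V\otimes V$. The $28$ bitangents must be removed, and they account for exactly $\Sym^2V$.

The same constant appears in one-parameter families. For $s\in\Z$, let $\E_{F,s}$ be the family over $\Q(T)$ obtained by setting $S=s$. Its logarithmically averaged bias up to $X$ is
\begin{equation}
B(s,X)=\frac1{\log\log X}\sum_{3<p\le X}\frac1p\cdot\frac{\A_{2,\E_{F,s}}(p)-p^2}{p}.
\end{equation}

\begin{thm}[One-parameter families]\label{thm:pencils}
For all but finitely many $s$, the family $\E_{F,s}$ has non-constant $j$-invariant and rank $r$ or $r+1$ over $\Q(T)$. For large $X$ and all integers $H\ge X^3$,
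\begin{equation}
\frac1H\sum_{s=1}^H\big(B(s,X)-\beta_F\big)^2\ \ll_F\ \frac1{\log\log X}.
\end{equation}
\end{thm}

\begin{rek}
The value $\binom r2-1$ is negative for $r\le1$ and positive for $r\ge3$, which matches the signs reported in \cite{As,MW}. Theorem \ref{thm:pencils} does \emph{not} disprove the one-parameter conjecture, and it is consistent with \cite{CIMP}. There the family is fixed as $X\to\infty$, and a drift of size $p$ inside the cohomological term of size $p^{3/2}$ is not counted as a bias. The quantity $B(s,X)$, like a numerical experiment, does see this drift.
\end{rek}

Three further families show other ways in which the predictions fail. Each has non-constant $j$-invariant.

\begin{itemize}
\item \textbf{A closed form (Theorem \ref{thm:closed}).} The family $y^2=(x^2-1)(x+S)+T$ has second moment exactly $p^3+p$.
\medskip
\item \textbf{Unbounded bias in every even moment (Theorem \ref{thm:cm}).} For each $m\ge1$ there is a two-parameter family of rank $0$ whose $2k$\textsuperscript{th} moment has bias $(mk-2)C_k$ for all $k\ge1$.
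\medskip
\item \textbf{An odd moment (Theorem \ref{thm:odd}).} On numerical evidence, Miller and Weng \cite{MW} proposed that $\A_{2k+1,\E}(p)/p^{k+1}$ has average $-C_{k+1}r$ in a one-parameter family of rank $r$. The family $y^2=x^3+Tx-2T^2$ has rank $0$, but $\A_{3,\E}(p)/p^2$ has average $-1$.
\end{itemize}

In \S\ref{sec:prelim} we collect the facts we need about character sums, binary quartics and del Pezzo surfaces. We prove Theorem \ref{thm:main} in \S\ref{sec:nets} and Theorem \ref{thm:pencils} in \S\ref{sec:pencils}. The three examples are treated in \S\ref{sec:examples}, with one calculation left to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard sums}

For $a\ne0$ in $\F_p$ we have
\begin{equation}\label{eq:quad}
\sum_{t\in\F_p}\chi(at^2+bt+c)=
\begin{cases}(p-1)\chi(a)&\text{if }b^2=4ac,\\-\chi(a)&\text{otherwise.}\end{cases}
\end{equation}
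If $g$ is a form of even degree, then $\chi(g(P))$ is well defined at points $P$ of projective space. By \eqref{eq:quad}, a binary quadratic form $q$ with distinct roots satisfies $\sum_{P\in\PP^1(\F_p)}\chi(q(P))=0$.

We use Michel's estimate \cite{Mic} in the following form. It is an application of Deligne's theorem \cite{De} to the symmetric square of the first cohomology of the fibers. That sheaf is tame for $p>3$, so the constant depends only on the number of singular fibers.

\begin{thm}[Michel]\label{thm:michel}
Let $A,B\in\F_p[T]$ have degree at most $d$, and suppose that $y^2=x^3+A(T)x+B(T)$ has non-zero discriminant and non-constant $j$-invariant. Then $\sum_{t\in\F_p}a_t(p)^2=p^2+O_d(p^{3/2})$.
\end{thm}

\subsection{Binary quartics}

The invariants of $g=aX^4+bX^3Z+cX^2Z^2+dXZ^3+eZ^4$ are
\begin{equation}\label{eq:IJ}
I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27b^2e-2c^3.
\end{equation}
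The form has a repeated root if and only if $4I^3=J^2$, and a root of multiplicity at least three if and only if $I=J=0$. If the roots are distinct, then $y^2=x^3-27Ix-27J$ is the Jacobian of the genus one curve $W^2=g$ (see \cite{An}). For $g$ over $\F_p$ put
\[
a(g)=-\sum_{x\in\F_p}\chi(x^3-27Ix-27J),\qquad
b(g)=-\sum_{P\in\PP^1(\F_p)}\chi(g(P)).
\]
A linear substitution of determinant $\delta\neq0$ multiplies $I$ and $J$ by $\delta^4$ and $\delta^6$, so it changes neither sum.

\begin{lem}\label{lem:quartic}
Let $g$ be a non-zero binary quartic over $\F_p$.
\begin{enumerate}
\item If $g$ has distinct roots, then $a(g)=b(g)$.
\item If $g$ has a repeated root but is not a square over $\overline\F_p$, then $|a(g)|\le1$ and $|b(g)|\le1$.
\item If $g$ is a square over $\overline\F_p$, then $|a(g)|\le1$ and $b(g)^2=p^2+O(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the curve $W^2=g$ has $p+1-b(g)$ points. A genus one curve over a finite field has a rational point, and so is isomorphic to its Jacobian.

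In (2) and (3) the Weierstrass cubic is singular, so $|a(g)|\le1$. In (2) the repeated root is unique, hence rational. Thus $g=\ell^2q$, where $q$ has distinct roots, and $-b(g)$ differs from $\sum_P\chi(q(P))=0$ only by the term at $\ell=0$. In (3) we have $g=ch^2$ with $c$ and $h$ defined over $\F_p$, so $p-1\le|b(g)|\le p+1$.
\end{proof}

\subsection{Del Pezzo surfaces of degree two}

The following facts are classical; see \cite[Chapters 6 and 8]{Do} and \cite[Chapter IV]{Ma}. Let $K$ be the canonical class of $D$. Then $K^2=2$, the class $-K$ is the pullback of a line, and $\Pic(D_{\overline\Q})$ has rank $8$. The curve $C$ has $28$ bitangents, which are the lines on which $F$ restricts to a square. The preimage of each is a sum $e+\bar e$ of two curves with $e^2=e\cdot K=-1$, and likewise for $\bar e$. For large $p$, the bitangents reduce bijectively to those of $C$ modulo $p$, compatibly with Frobenius, and Weil's formula gives
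\begin{equation}\label{eq:weil}
\#D(\F_p)=p^2+\big(1+\tr(\Fr\mid V)\big)p+1.
\end{equation}
Finally, take a $G$-stable set of seven points of $\PP^2$, with no three on a line and no six on a conic. The blow-up of this set is isomorphic over $\Q$ to a surface $W^2=F$ of the above kind.

\begin{lem}\label{lem:bitangents}
The permutation representation of $G$ on the bitangents is isomorphic to $\Sym^2V$.
\end{lem}

\begin{proof}
Write the preimage of the $i$\textsuperscript{th} bitangent as $e_i+\bar e_i$, and put $v_i=e_i+K/2\in V$. Replacing $e_i$ by $\bar e_i$ changes the sign of $v_i$. Hence $G$ permutes the $28$ tensors $v_i\otimes v_i\in\Sym^2V$ as it permutes the bitangents.

We have $v_i\cdot v_j=e_i\cdot e_j-\frac12$, so $v_i\cdot v_i=-\frac32$. For $i\ne j$, the non-negative integers $e_i\cdot e_j$ and $e_i\cdot\bar e_j$ have sum $1$, so $v_i\cdot v_j=\pm\frac12$. The Gram matrix of the tensors therefore has diagonal entries $\frac94$ and all other entries $\frac14$. It is invertible. Since $\dim\Sym^2V=28$, the tensors form a basis.
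\end{proof}

\section{Two-parameter families from del Pezzo surfaces}\label{sec:nets}

\subsection{The $j$-invariant and the rank}

\begin{lem}\label{lem:j}
On the pencil of lines through a general point $P$, the $j$-invariant of the restriction of $F$ is non-constant.
\end{lem}

\begin{proof}
The pencil is a line in the dual plane. It meets the dual curve of $C$ and is not contained in it. A tangent line through $P$ is neither a bitangent nor inflectional, so there $F$ has exactly one double root. Thus $4I^3-J^2=0$ and $I\ne0$, and $j$ has a pole.
\end{proof}

The lines $Y=sX+TZ$ with $s$ fixed pass through $(1:s:0)$. Taking $s=0$, we see that the $j$-invariant of $\E_F$ satisfies
\begin{equation}\label{eq:dj}
\partial j/\partial T\ne0.
\end{equation}

The next lemma is the usual Shioda--Tate argument; compare \cite{Wa}.

\begin{lem}\label{lem:rank}
We have $\E_F(\overline\Q(S,T))\otimes\Q\cong V$. In particular, $r=\dim V^G$.
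\end{lem}

\begin{proof}
Work over $\overline\Q$. Let $\mathcal Y$ be the variety of pairs $(x,L)$, where $x\in D$ and $L$ is a line through the image of $x$ in $\PP^2$. It is a $\PP^1$-bundle over $D$. Thus $\Pic\mathcal Y=\Pic D\oplus\Z h$, where $h$ is the pullback of the hyperplane class of the dual plane.

All fibers of $\mathcal Y$ over the dual plane are curves, and all but $28$ are reduced and irreducible. Hence a prime divisor that does not dominate the dual plane is the pullback of a curve, and its class is a multiple of $h$. The generic fiber $\mathcal Y_\eta$ therefore has $\Pic\mathcal Y_\eta\cong\Pic D$, compatibly with $G$. The degree of a class is its intersection number with $-K$, so $\Pic^0\mathcal Y_\eta\otimes\Q\cong V$.

The Jacobian of $\mathcal Y_\eta$ is $\E_F$. The group $\Pic^0\mathcal Y_\eta$ injects into $\E_F(\overline\Q(S,T))$, and the cokernel embeds in a Brauer group and so is torsion. This proves the first claim. The second follows by taking $G$-invariants.
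\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p$ be large. For a line $L$ over $\F_p$, write $a(L)$ and $b(L)$ for the sums attached to the binary quartic $F|_L$. Two distinct points of $\PP^2(\F_p)$ lie on one line, and each point lies on $p+1$ lines. Expanding the square gives
\begin{equation}
\sum_Lb(L)^2=\Big(\sum_{P\in\PP^2(\F_p)}\chi(F(P))\Big)^2+p\cdot\#\{P\in\PP^2(\F_p):F(P)\ne0\}.
\end{equation}
Since $\#D(\F_p)=\sum_P(1+\chi(F(P)))$, formula \eqref{eq:weil} shows that $\sum_P\chi(F(P))=p\tr(\Fr\mid V)$. By the Weil bound for $C$, there are $p^2+O(p^{1/2})$ points with $F(P)\ne0$. Hence
\begin{equation}\label{eq:b}
\sum_Lb(L)^2=p^3+\tr(\Fr\mid V\otimes V)\,p^2+O(p^{3/2}).
\end{equation}

We pass from $b$ to $a$ using Lemma \ref{lem:quartic}. There are $O(p)$ tangent lines over $\F_p$, and those that are not bitangents change the sum by $O(p)$ in total. Each bitangent over $\F_p$ lowers it by $p^2+O(p)$. By Lemma \ref{lem:bitangents}, the number of these is $\tr(\Fr\mid\Sym^2V)$. As $V\otimes V=\Sym^2V\oplus\bigwedge^2V$, we obtain
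\begin{equation}\label{eq:a}
\sum_La(L)^2=p^3+\tr\big(\Fr\mid{\textstyle\bigwedge^2}V\big)\,p^2+O(p^{3/2}).
\end{equation}

The lines $Y=sX+tZ$ are exactly those that miss $(0:1:0)$. The remaining lines are $X=uZ$ for $u\in\F_p$, together with $Z=0$. By Lemma \ref{lem:j}, Theorem \ref{thm:michel} and Hasse's bound, they contribute $p^2+O(p^{3/2})$. Subtracting this from \eqref{eq:a} proves \eqref{eq:main}.

By the Chebotarev density theorem, the trace of $\Fr$ on $\bigwedge^2V$ has average $\dim(\bigwedge^2V)^G$. This space contains $\bigwedge^2(V^G)$, which has dimension $\binom r2$ by Lemma \ref{lem:rank}. This proves \eqref{eq:beta}.

It remains to construct examples. Fix $1\le r\le7$. Choose distinct positive real numbers $u_1,\dots,u_7$, of which $r-1$ are rational and the others are the roots of an irreducible polynomial of degree $8-r$ with Galois group $S_{8-r}$. For $r=7$ we may take $u_i=i$. Consider the points $(u_i:u_i^3:1)$.

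A line restricts to the curve $(u:u^3:1)$ as a non-zero polynomial of degree at most $3$ with no $u^2$ term. A conic restricts as a non-zero polynomial of degree at most $6$ with no $u^5$ term. So three of our points on a line, or six on a conic, would have parameters summing to zero. This is impossible, and the blow-up of the seven points is a surface $W^2=F$.

Its geometric Picard group has a basis consisting of the class of a line and the seven exceptional curves. Hence $V$ is isomorphic to the permutation representation on the $u_i$. This is $\Q^r\oplus U$, where $U$ is the standard representation of $S_{8-r}$ (and $U=0$ if $r=7$). When non-zero, $U$ is non-trivial, absolutely irreducible and orthogonal, so neither $U$ nor $\bigwedge^2U$ has invariants. Thus the rank is $r$ and $\dim(\bigwedge^2V)^G=\binom r2$.
\end{proof}

\begin{rek}
The singular Weierstrass fibers contribute only $O(p)$ to $\A_{2,\E_F}(p)$. Theorem \ref{thm:main} is therefore unchanged if the moment is taken over the smooth fibers alone.
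\end{rek}

\section{One-parameter families from del Pezzo surfaces}\label{sec:pencils}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
The line $Z=0$ contains a general point. So for all but finitely many $s$, the point $P=(1:s:0)$ is general and does not lie on $C$. For such $s$, the $j$-invariant of $\E_{F,s}$ is non-constant by Lemma \ref{lem:j}. The total space of the pencil is the blow-up of $D$ at the two points above $P$, and all its fibers are reduced and irreducible. These two points form one or two $G$-orbits, so the $G$-invariant part of its Picard group has rank $r+2$ or $r+3$. As in Lemma \ref{lem:rank}, the rank of $\E_{F,s}$ is two less than this.

The estimate follows by the variance method of Tur\'an. Put
\[
Y_p(s)=\frac{\A_{2,\E_{F,s}}(p)-p^2}{p^2}.
\]
This depends only on $s$ modulo $p$, and $|Y_p(s)|\le3$ by Hasse's bound. We may therefore discard any fixed finite set of primes. By \eqref{eq:main}, the mean of $Y_p$ over $s$ modulo $p$ is
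\[
\mu_p=\frac{\A_{2,\E_F}(p)-p^3}{p^3}=\frac{\tr(\Fr\mid\bigwedge^2V)-1}{p}+O(p^{-3/2}).
\]
The Mertens form of the Chebotarev density theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p\le X}\mu_p=\beta_F\log\log X+O(1).
\end{equation}

By \eqref{eq:dj}, for all but $O(1)$ residues $s$ the family $\E_{F,s}$ modulo $p$ has non-zero discriminant and non-constant $j$-invariant. For these residues, Theorem \ref{thm:michel} gives $Y_p(s)\ll p^{-1/2}$. Hence $Z_p=Y_p-\mu_p$ satisfies
\[
\sum_{s\bmod p}Z_p(s)=0,\qquad\sum_{s\bmod p}Z_p(s)^2\ll1,\qquad\sum_{s\bmod p}|Z_p(s)|\ll p^{1/2}.
\]
For $p\le X$ it follows that $\sum_{s\le H}Z_p(s)^2\ll H/p$. For $p\ne p'$, the Chinese remainder theorem shows that $Z_pZ_{p'}$ sums to zero over a complete period, and that an incomplete period contributes $O((pp')^{1/2})$. Therefore
\[
\sum_{s=1}^H\Big(\sum_{p\le X}Z_p(s)\Big)^2\ll H\log\log X+X^3.
\]
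We combine this with \eqref{eq:mertens} and divide by $H(\log\log X)^2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A closed form: the family $y^2=(x^2-1)(x+S)+T$ over $\Q(S,T)$}

\begin{thm}\label{thm:closed}
For this family, $\A_{2,\E}(p)=p^3+p$ for every $p>3$.
\end{thm}

\begin{proof}
Write $f(x)=x^3-x+s(x^2-1)+t$. For each pair $(x,x')$ we sum $\chi(f(x)f(x'))$ over $(s,t)\in\F_p^2$.

If $x^2\ne x'^2$, the map $(s,t)\mapsto(f(x),f(x'))$ is a bijection, and the sum is $0$. If $x'=x$, the sum is $p(p-1)$. If $x'=-x\ne0$, it equals
\[
p\sum_{u\in\F_p}\chi\big(u^2-(x^3-x)^2\big).
\]
By \eqref{eq:quad}, this is $p(p-1)$ for $x=\pm1$, and $-p$ for the other $p-3$ non-zero values of $x$. The total is $(p+2)p(p-1)-(p-3)p=p^3+p$.
\end{proof}

\subsection{Unbounded bias: a family with CM fibers over $\Q(S,T)$}

For $m\ge1$ let
\begin{equation}
\E_m:\quad y^2=x(x-1)\big(x+1-g(S)T\big),\qquad g(S)=\prod_{i=1}^m(S^2+i^2).
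\end{equation}
This is the Legendre curve with $\lambda=g(S)T-1$. Since $\Q(S,T)=\Q(S,\lambda)$, it has non-constant $j$-invariant and rank $0$.

\begin{thm}\label{thm:cm}
For all $k,m\ge1$ and $p>\max(2m,3)$,
\begin{equation}
\A_{2k,\E_m}(p)=C_kp^{k+2}+u_k(p)\,p^{k+3/2}+v_{k,m}(p)\,p^{k+1}+O_{k,m}(p^{k+1/2}).
\end{equation}
The coefficients, given in \eqref{eq:u} and \eqref{eq:v}, are bounded and satisfy
\[
u_1=0,\qquad\langle u_k\rangle=0,\qquad\langle v_{k,m}\rangle=(mk-2)C_k.
\]
\end{thm}

\begin{proof}
Let $a_\lambda$ be the trace for $y^2=x(x-1)(x-\lambda)$, and put $M_{2k}=\sum_{\lambda\in\F_p}a_\lambda^{2k}$. The polynomial $g$ has $n=m(1+\chi(-1))$ roots in $\F_p$. If $g(s)\ne0$, then $\lambda$ runs over $\F_p$ as $t$ does. If $g(s)=0$, then $\lambda=-1$ for all $t$. Thus
\begin{equation}\label{eq:split}
\A_{2k,\E_m}(p)=(p-n)M_{2k}+np\,a_{-1}^{2k}.
\end{equation}

Define polynomials by $P_0=1$, $P_1=a$ and $P_{i+1}=aP_i-pP_{i-1}$. Then
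\[
a^{2k}=\sum_{i=0}^kc_{k,i}\,p^{k-i}P_{2i}(a),\qquad c_{k,i}=\binom{2k}{k-i}-\binom{2k}{k-i-1},
\]
and $c_{k,0}=C_k$. Let $\mathrm{Tr}_w(p)$ be the trace of the Hecke operator $T_p$ on $S_w(\Gamma_0(4))$. Ahlgren's form of the trace formula \cite{Ah} states that, for $i\ge1$,
\[
\sum_{\lambda\ne0,1}P_{2i}(a_\lambda)=-3-\mathrm{Tr}_{2i+2}(p).
\]
It follows that $M_{2k}=C_kp^{k+1}+u_k(p)p^{k+1/2}-2C_kp^k+O_k(p^{k-1})$, where
\begin{equation}\label{eq:u}
u_k(p)=-\sum_{i=1}^kc_{k,i}\frac{\mathrm{Tr}_{2i+2}(p)}{p^{i+1/2}};
\end{equation}
see also \cite{KZ}. The function $u_k$ is bounded by Deligne's bound, and has average zero by the prime number theorem for cusp forms \cite[Chapter 5]{IK}. Also $u_1=0$, since $S_4(\Gamma_0(4))=0$. Substituting in \eqref{eq:split} gives the expansion, with
\begin{equation}\label{eq:v}
v_{k,m}(p)=-2C_k+n\left(\frac{a_{-1}^{2k}}{p^k}-C_k\right).
\end{equation}

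We have $n=0$ for $p\equiv3\bmod4$ and $n=2m$ for $p\equiv1\bmod4$. The curve with $\lambda=-1$ is $y^2=x^3-x$, which has complex multiplication by $\Z[i]$. By Hecke's theorem, for $p\equiv1\bmod4$ we have $a_{-1}=2\sqrt p\cos\theta_p$ with $\theta_p$ uniformly distributed in $[0,\pi]$. On these primes $a_{-1}^{2k}/p^k$ has average $\binom{2k}k=(k+1)C_k$. Hence $\langle v_{k,m}\rangle=-2C_k+mkC_k$.
\end{proof}

\begin{rek}
Theorem \ref{thm:main} might suggest repairing Conjecture \ref{conj} by centering the traces at their mean. This does not work. Since $\sum_\lambda a_\lambda=0$, we have $\A_{1,\E_m}(p)=np\,a_{-1}\ll p^{3/2}$. Centering therefore changes $\A_{2,\E_m}(p)$ by only $O(p)$, and the bias is still $m-2$.
\end{rek}

\subsection{An odd moment: the family $y^2=x^3+Tx+dT^2$ over $\Q(T)$}

\begin{thm}\label{thm:odd}
Let $d$ be a non-zero integer. For $p\nmid6d$, this family satisfies
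\begin{equation}
\A_{1,\E}(p)=-\chi(d)p,\qquad
\A_{3,\E}(p)=-\big(2\chi(d)+\chi(-2d)\big)p^2+O(p^{3/2}).
\end{equation}
For $d=-2$ it has rank $0$ over $\Q(T)$, while $\langle\A_{3,\E}(p)/p^2\rangle=-1$.
\end{thm}

\begin{proof}
As a quadratic in $t$, the polynomial $dt^2+xt+x^3$ has discriminant $x^2(1-4dx)$, which vanishes for two values of $x$. The first moment now follows from \eqref{eq:quad}. The surface is rational, so by Rosen and Silverman \cite{RS} its rank is $-\langle\A_{1,\E}(p)/p\rangle$. This is $0$ unless $d$ is a square.

Let $a(A,B)$ be the trace for $y^2=x^3+Ax+B$. The function $\chi(B)a(A,B)^3$ is invariant under $(A,B)\mapsto(u^2A,u^3B)$ for $u\in\F_p^\times$. This action is free on the pairs with $AB\ne0$, and its orbits are classified by $A^3/B^2$. So the pairs $(t,dt^2)$ with $t\ne0$ meet each orbit exactly once. The fiber $t=0$ has trace $0$, and hence
\[
\A_{3,\E}(p)=\frac{\chi(d)}{p-1}\sum_{AB\ne0}\chi(B)a(A,B)^3.
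\]
By Hasse's bound, including the terms with $A=0$ changes the right side by $O(p^{3/2})$. The complete sum is evaluated in Lemma \ref{lem:third}, and the theorem follows.
\end{proof}

\appendix

\section{Evaluation of a twisted third moment}\label{app}

\begin{lem}\label{lem:four}
Let $\ell_0,\dots,\ell_3$ be linear forms on $\F_p^3$ that span the dual space, and let $\sum c_i\ell_i=0$ be a non-trivial relation. Then
\[
\sum_{u\in\F_p^3}\chi\big(\ell_0(u)\ell_1(u)\ell_2(u)\ell_3(u)\big)=p(p-1)\chi(c_0c_1c_2c_3).
\]
\end{lem}

\begin{proof}
The forms identify $\F_p^3$ with the hyperplane $\sum c_iy_i=0$ in $\F_p^4$. Let $\psi$ be a non-trivial additive character of $\F_p$, and let $\tau$ be the corresponding quadratic Gauss sum. The sum equals
\[
\frac1p\sum_{h\in\F_p}\prod_{i=0}^3\sum_{y\in\F_p}\chi(y)\psi(hc_iy)=\frac{p-1}p\,\chi(c_0c_1c_2c_3)\,\tau^4,
\]
and $\tau^4=p^2$.
\end{proof}

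\begin{lem}\label{lem:third}
We have $\sum_{A,B\in\F_p}\chi(B)a(A,B)^3=-(2+\chi(-2))p^3+O(p^2)$.
\end{lem}

\begin{proof}
Call the sum $\Sigma$. For $u=(U,A,B)\in\F_p^3$ put $\ell_x(u)=Ux^3+Ax+B$. We evaluate
\[
N=\sum_{u\in\F_p^3}\chi(\ell_0(u))\Big(\sum_{x\in\F_p}\chi(\ell_x(u))\Big)^3
\]
in two ways. By homogeneity, the terms with $U\ne0$ give $-(p-1)\Sigma$. If $U=0$, the inner sum vanishes unless $A=0$, when it is $p\chi(B)$. Thus
\begin{equation}\label{eq:N}
N=(p-1)(p^3-\Sigma).
\end{equation}

Next expand the cube. With $x_0=0$ we have $N=\sum_{x_1,x_2,x_3}w(x)$, where $w(x)=\sum_u\prod_{i=0}^3\chi(\ell_{x_i}(u))$. Forms $\ell_x$ with distinct indices are pairwise independent. The determinant of $\ell_x,\ell_y,\ell_z$ in the coordinates $(B,A,U)$ is
\[
(y-x)(z-x)(z-y)(x+y+z).
\]
We separate the tuples by the number of distinct values among $x_0,\dots,x_3$.

\emph{Four values.} The forms span, since a non-zero cubic has at most three roots. The coefficients of their relation are the four signed determinants. Their product is $\prod_{i<j}(x_j-x_i)^2$ times
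\[
R=(x_1+x_2)(x_1+x_3)(x_2+x_3)(x_1+x_2+x_3).
\]
So $w(x)=p(p-1)\chi(R)$ by Lemma \ref{lem:four}. The four factors of $R$ satisfy a relation with coefficients $1,1,1,-2$. A second use of Lemma \ref{lem:four} shows that $\chi(R)$ sums to $p(p-1)\chi(-2)$ over $\F_p^3$.

We must remove the six planes $x_i=x_j$. On $x_1=0$ we have $R=x_2x_3(x_2+x_3)^2$, and on $x_1=x_2$ we have $R=2x_1(2x_1+x_3)(x_1+x_3)^2$. In both cases $\chi(R)$ sums to $O(p)$. The other planes are symmetric to these, and their intersections contain $O(p)$ points. The tuples with four values therefore contribute $\chi(-2)p^4+O(p^3)$.

\emph{Three values.} Suppose $x$ is repeated and the other values are $y$ and $z$. Then
\[
w=-\sum_{\ell_x(u)=0}\chi(\ell_y(u)\ell_z(u)).
\]
This is $O(p^2)$, and it vanishes unless $x+y+z=0$. One of the three values is $0$, so only $O(p)$ tuples remain. They contribute $O(p^3)$.

\emph{At most two values.} If one value occurs exactly three times, then $w=0$. There are $3(p-1)$ tuples in which each of two values occurs twice, and each has $w=p(p-1)^2$. The zero tuple has $w=p^2(p-1)$. These contribute $3p^4+O(p^3)$.

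Hence $N=(3+\chi(-2))p^4+O(p^3)$. Comparing with \eqref{eq:N} proves the lemma.
\end{proof}

\begin{thebibliography}{CIMP}

\bibitem[Ah]{Ah} S. Ahlgren, \emph{The points of a certain fivefold over finite fields and the twelfth power of the eta function}, Finite Fields Appl. \textbf{8} (2002), 18--33.

\bibitem[An+]{An} S. Y. An, S. Y. Kim, D. Marshall, S. Marshall, W. McCallum and A. Perlis, \emph{Jacobians of genus one curves}, J. Number Theory \textbf{90} (2001), 304--315.

\bibitem[As+]{As} M. Asada et al., \emph{Lower-order biases in the second moment of Dirichlet coefficients in families of $L$-functions}, arXiv:1808.06056.

\bibitem[Bi]{Bi} B. J. Birch, \emph{How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. \textbf{43} (1968), 57--60.

\bibitem[Ch+]{Ch} T. Cheek, P. Gilman, K. Jaber, S. J. Miller, V. Sharan and M.-H. Tom\'e, \emph{Lower order biases in moment expansions of one parameter families of elliptic curves}, arXiv:2409.18224.

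\bibitem[CIMP]{CIMP} L. Chen, J. Im, S. J. Miller and D. Pradhan, \emph{The Bias Conjecture for one-parameter, non-isotrivial elliptic curve families}, arXiv:2609.38664.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[KPY]{KPY} B. Kane, S. Pujahari and Z. Yang, \emph{The bias conjecture for elliptic curves over finite fields and Hurwitz class numbers in arithmetic progressions}, arXiv:2405.14234.

\bibitem[KZ]{KZ} B. Kane and M. Zindulka, \emph{Negative bias in moments of the Legendre family of elliptic curves}, arXiv:2608.00435.

\bibitem[KN]{KN} M. Kazalicki and B. Naskr\k{e}cki, \emph{Second moments and the bias conjecture for the family of cubic pencils}, arXiv:2012.11306.

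\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Cubic Forms}, second edition, North-Holland, 1986.

\bibitem[Mic]{Mic} P. Michel, \emph{Rang moyen de familles de courbes elliptiques et lois de Sato--Tate}, Monatsh. Math. \textbf{120} (1995), 127--136.

\bibitem[Mil]{Mil} S. J. Miller, \emph{$1$- and $2$-level densities for families of elliptic curves: evidence for the underlying group symmetries}, Ph.D. thesis, Princeton University, 2002.

\bibitem[MW]{MW} S. J. Miller and Y. Weng (with an appendix by J. Wu), \emph{Biases in moments of the Dirichlet coefficients in one- and two-parameter families of elliptic curves}, arXiv:2103.03942.

\bibitem[RS]{RS} M. Rosen and J. H. Silverman, \emph{On the rank of an elliptic surface}, Invent. Math. \textbf{133} (1998), 43--67.

\bibitem[Wa]{Wa} R. Wazir, \emph{Arithmetic on elliptic threefolds}, Compos. Math. \textbf{140} (2004), 567--580.

\end{thebibliography}

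\end{document}
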